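\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\units}[1]{\underline{#1}^{\times}}

\title{A short proof of the existence of N\'eron models for Jacobians of geometrically reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

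\begin{abstract}
We give a short proof of Overkamp's theorem that Conjectures I and II of Bosch-L\"utkebohmert-Raynaud hold for Jacobians of geometrically reduced proper curves, over any excellent Dedekind scheme. The local N\'eron lft-models of an algebraic group can be glued as soon as, over almost every strict Henselisation, its rational points modulo its integral points form a finitely generated group. For the Jacobians in question, this group is a quotient of a finite product of value groups. No model of the singular curve is needed, nor any resolution of singularities or algebraic spaces.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
Let $S$ be an excellent Dedekind scheme with function field $K$, and let $G$ be a smooth connected commutative algebraic group over $K$. Bosch, L\"utkebohmert and Raynaud determined when $G$ has a N\'eron model or a N\'eron lft-model if $S$ is local, and made two conjectures about general $S$ (\cite{BLR}, Chapters 10.2 and 10.3). Overkamp proved both conjectures for Jacobians of geometrically reduced curves (\cite{Ov}, Theorems 1.2 and 1.3). Our aim is to give a simpler proof of his two theorems. In both, $C$ is any geometrically reduced proper curve over $K$, and the residue fields of $S$ are arbitrary.

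\begin{theorem}[Conjecture II; Theorem \ref{thmII}]\label{introII}
If every unirational closed subgroup of $\Pic^0_{C/K}$ is trivial, then $\Pic^0_{C/K}$ has a N\'eron model over $S$.
\end{theorem}

\begin{theorem}[Conjecture I; Theorem \ref{thmI}]\label{introI}
If $\Pic^0_{C/K}$ does not contain $\Ga$, then it has a N\'eron lft-model over $S$.
\end{theorem}

The proof in \cite{Ov} builds the N\'eron lft-model from a proper model of $C$ over all of $S$. That model comes from a factorisation theorem for curves, Lipman's desingularisation, embedded resolution, and a push-out. Its Picard functor is an algebraic space, whose maximal separated quotient is studied by means of Raynaud's theorem and then enlarged by a second push-out.

Later proofs require the residue fields of $S$ to be perfect. Under that hypothesis, Overkamp treated all proper curves (\cite{OvChai}, Section 4), and Overkamp and Suzuki \cite{OS} treated all $G$, using duality for relatively perfect unipotent groups. Another proof of Conjecture I in this case, based on Rosengarten's permawound groups, is given in \cite{OvI}. For imperfect residue fields, Conjecture I is false in general \cite{OS,OvI}: all the local models may exist and yet fail to glue.

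We shall prove that they do glue for Jacobians by looking only at points. Spread $G$ out over a dense open subset of $S$, and put
$$\Phi_s(G):=G(K_s)/G(R_s),$$
where $R_s$ is the strict Henselisation of $S$ at a closed point $s$ and $K_s$ is its field of fractions. The argument has three parts.
\begin{itemize}
\item The local models glue if $\Phi_s(G)$ is finitely generated for almost all $s$ (Proposition \ref{criterion}).
\item For $G=\Pic^0_{C/K}$ and almost all $s$, the group $\Phi_s(G)$ is generated by the units of the conductor subscheme of the normalisation of $C$ (Proposition \ref{key}). The reason is that line bundles extend on regular schemes.
\item If $G$ does not contain $\Ga$, only the valuations of these units matter, so $\Phi_s(G)$ is a quotient of some $\Z^r$.
\end{itemize}
Apart from general scheme theory, we quote only basic facts on Picard schemes and the local existence theorem of \cite{BLR}, whose first part is also an input to \cite{Ov} (Lemma 2.8), \cite{OvChai} and \cite{OS}. These results are stated in Subsection \ref{quoted}. No result of \cite{Ov,OvChai,OvI,OS} is used in the proofs.

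Several of the ingredients have precedents. The plan of starting from the local models and then working over a dense open subset goes back to \cite{BLR}, Chapter 10.1, Proposition 9. It is followed for Jacobians, with perfect residue fields, in \cite{OvChai}, Section 4, which is the closest earlier work; there one studies the coherent cohomology of a model of $C$. Deducing an open immersion from a finitely generated cokernel and Zariski's main theorem is a device from \cite{LLR}, proof of Lemma 3.5(d), and \cite{OvChai}, Section 3.2, where it is applied to rigidified Picard functors. Our treatment of regular curves is that of \cite{BLR}, Chapter 9.5, Theorem 1, and Lemma \ref{patch} is a form of the classical units--Picard sequence. What we add is the observation that this device reduces the global problem to the groups $\Phi_s(G)$, and that these can be controlled without any model of $C$.

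Section \ref{structure} is not needed for Theorems \ref{introII} and \ref{introI}. It recovers the structure theorem for Jacobians from \cite{Ov}, and with it the equivalence between the hypothesis of Theorem \ref{introI} and the seminormality of $C$. We do not reprove the results of \cite{Ov} on semi-factorial models, or its description of the N\'eron models in terms of Picard functors.

\subsection{Notation and conventions}
\begin{itemize}
\item $S$ is an excellent connected Dedekind scheme with function field $K$. The letter $s$ denotes a closed point of $S$, and \emph{almost all} means all but finitely many. We write $R_s$ for a strict Henselisation of $\Og_{S,s}$ and $K_s$ for its field of fractions.
\item A \emph{curve} is a purely one-dimensional scheme of finite type over a field. It need not be connected.
\item An \emph{algebraic group} is a smooth connected commutative group scheme over a field. It is \emph{unirational} if it is dominated by an open subscheme of an affine space, and \emph{split unipotent} if it is a successive extension of copies of $\Ga$. Recall that every non-trivial quotient of $\Ga$ is isomorphic to $\Ga$.
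\item For a finite algebra $B$ over a field $\kappa$, we put $\units{B}:=\Res_{B/\kappa}\Gm$. This is an open subscheme of an affine space.
\item A \emph{N\'eron lft-model} of $G$ is a smooth separated $S$-scheme $\mathscr{N}$ with generic fibre $G$ such that $\mathscr{N}(T)\to G(T_K)$ is bijective for every smooth $S$-scheme $T$. It is a \emph{N\'eron model} if it is of finite type.
\item \emph{Hensel's lemma} refers to the following facts. A smooth $R_s$-scheme has an $R_s$-point through every rational point of its special fibre. Consequently, a smooth surjective morphism is surjective on $R_s$-points.
\end{itemize}

\section{Some results on N\'eron models and Picard schemes}
\subsection{Results from the literature}\label{quoted}

\begin{theorem}[\cite{BLR}, Chapter 10.2, Theorems 1 and 2]\label{local}
Let $G$ be an algebraic group over $K$, and let $s\in S$ be a closed point.\\
(i) If $G$ does not contain $\Ga$, then it has a N\'eron lft-model $\mathscr{N}_s$ over $\Og_{S,s}$.\\
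(ii) If $G_{K_s}$ contains neither $\Ga$ nor $\Gm$, then $\mathscr{N}_s$ is of finite type.
\end{theorem}

We also use the following facts, in which $D$ is a proper curve over a field $\kappa$.
\begin{itemize}
\item[(P1)] $\Pic^0_{D/\kappa}$ is an algebraic group with Lie algebra $H^1(D,\Og_D)$ (\cite{BLR}, Chapter 8.2, Theorem 3, and Chapter 8.4, Theorem 1 and Proposition 2).
\item[(P2)] If $D$ is reduced and each of its connected components has a $\kappa$-point, then $\Pic_{D/\kappa}(\Lambda)=\Pic(D_\Lambda)$ for every $\kappa$-algebra $\Lambda$ with $\Pic\Lambda=0$ (\cite{BLR}, Chapter 8.1, Proposition 4).
\item[(P3)] If $\mathscr{X}\to U$ is a flat projective family of geometrically integral curves over a Noetherian scheme, then $\Pic^0_{\mathscr{X}/U}$ is a smooth separated $U$-group scheme of finite type. It consists of the classes of degree zero on every fibre (\cite{BLR}, Chapter 9.3, Theorem 1).
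\end{itemize}

\subsection{N\'eron models over Dedekind schemes}
Every algebraic group $G$ over $K$ spreads out to a smooth separated commutative group scheme $\mathscr{G}$ of finite type, with connected fibres, over a dense open $U\subseteq S$. Homomorphisms spread out as well, and any two choices of $\mathscr{G}$ agree after shrinking $U$ (\cite{EGA}, 8.8.2, 8.10.5, 9.7.7 and 17.7.8). Hence, up to finitely many $s$, the groups
$$G(R_s):=\mathscr{G}(R_s)\subseteq G(K_s)\qquad\text{and}\qquad\Phi_s(G):=G(K_s)/G(R_s)$$
are well defined and functorial in $G$.

\begin{proposition}\label{criterion}
Let $G$ be an algebraic group over $K$ which has a N\'eron lft-model $\mathscr{N}_s$ over $\Og_{S,s}$ for every $s$.\\
(i) If $\Phi_s(G)$ is finitely generated for almost all $s$, then $G$ has a N\'eron lft-model over $S$.\\
(ii) If $\Phi_s(G)=0$ for almost all $s$, and every $\mathscr{N}_s$ is of finite type, then $G$ has a N\'eron model over $S$.
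\end{proposition}

\begin{proof}
Choose $\mathscr{G}\to U$ as above, such that the hypothesis on $\Phi_s(G)$ holds for all $s\in U$.

\emph{Step 1: Identity components.} Let $s\in U$. By the N\'eron mapping property, the identity of $G$ extends to a homomorphism
$$u\colon\mathscr{G}\times_U\Spec\Og_{S,s}\to\mathscr{N}_s^0.$$
We claim that $u$ is an isomorphism. Let $k$ be the separably closed residue field of $R_s$, and let $N:=\mathscr{N}^0_s\otimes k$. The group $\mathscr{N}^0_s(R_s)$ lies between $\mathscr{G}(R_s)$ and $G(K_s)$, and it surjects onto $N(k)$ by Hensel's lemma. Therefore
$$Q:=N(k)/u(\mathscr{G}(k))$$
is a subquotient of $\Phi_s(G)$, and so is finitely generated. Let $\ell$ be a prime invertible in $k$. Multiplication by $\ell$ on the connected group $N$ is \'etale and surjective, hence surjective on $k$-points. Thus $Q=\ell Q$, and $Q$ is finite.

It follows that finitely many translates of the closed subgroup $u(\mathscr{G}_k)$ cover $N(k)$. As $N(k)$ is dense in the irreducible scheme $N$, the map $u_k\colon\mathscr{G}_k\to N$ is surjective. Both groups have dimension $\dim G$, so its kernel is finite. Hence $u$ is a surjective, quasi-finite, separated and birational morphism of integral schemes with normal target. By Zariski's main theorem, it is an isomorphism.

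\emph{Step 2: Gluing} (cf.\ \cite{BLR}, Chapter 10.1, Proposition 9). Consider the pairs $(s,c)$, where $s\in S$ and $c$ is a connected component of the special fibre of $\mathscr{N}_s$, omitting the identity component if $s\in U$. The open subscheme $G\cup c$ of $\mathscr{N}_s$ is of finite type over $\Og_{S,s}$. It therefore spreads out to a smooth scheme $\mathscr{M}_{s,c}$ of finite type over an open neighbourhood $V$ of $s$. After shrinking $V$, we have $V\setminus\{s\}\subseteq U$, and the identity of $G$ extends to an isomorphism between $\mathscr{M}_{s,c}$ and $\mathscr{G}$ over $V\setminus\{s\}$. Attach every $\mathscr{M}_{s,c}$ to $\mathscr{G}$ along this isomorphism.

We obtain a smooth $S$-scheme $\mathscr{N}$ which, by Step 1, restricts to $\mathscr{N}_s$ over $\Og_{S,s}$ for every $s$. It is separated, since the valuative criterion can be checked on these restrictions. If $T$ is smooth and of finite type over $S$, a morphism $T_K\to G$ extends over each $\Og_{S,s}$, and hence over a neighbourhood of each $s$. These extensions are unique and agree on overlaps, because $\mathscr{N}$ is separated. So $\mathscr{N}$ is a N\'eron lft-model, which proves (i).

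In case (ii), we have $\mathscr{N}_s(R_s)=\mathscr{N}_s^0(R_s)$ for $s\in U$, so $\mathscr{N}_s=\mathscr{N}_s^0$ by Hensel's lemma. Each of the finitely many $s\notin U$ contributes finitely many components $c$. Only finitely many pieces have therefore been attached to $\mathscr{G}$, and $\mathscr{N}$ is of finite type.
\end{proof}

\subsection{Line bundles and birational morphisms of curves}
Let $\nu\colon X\to C$ be a finite birational morphism of reduced proper curves over a field $\kappa$. Choose a coherent ideal $\mathscr{I}$ of $\nu_\ast\Og_X$ which has finite colength and is contained in $\Og_C$; the conductor is one such ideal. We obtain finite $\kappa$-algebras
$$A:=\Gamma(C,\Og_C/\mathscr{I})\subseteq B:=\Gamma(C,\nu_\ast\Og_X/\mathscr{I}).$$

\begin{lemma}[cf.\ \cite{Bass}, Chapter IX, \S5]\label{patch}
(i) The map $\nu^\ast\colon\Pic^0_{C/\kappa}\to\Pic^0_{X/\kappa}$ is smooth and surjective.\\
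(ii) There is a homomorphism
$$\delta\colon\units{B}\to\Pic^0_{C/\kappa},\qquad b\mapsto[\mathscr{L}_b],$$
with the following property. For every $\kappa$-algebra $\Lambda$, a line bundle on $C_\Lambda$ is isomorphic to $\mathscr{L}_b$ for some $b\in(B\otimes_\kappa\Lambda)^\times$ if and only if it becomes trivial on $X_\Lambda$ and on $\Spec(A\otimes_\kappa\Lambda)$.
\end{lemma}

\begin{proof}
(i) The map on Lie algebras is $H^1(C,\Og_C)\to H^1(C,\nu_\ast\Og_X)$. It is surjective because $\nu_\ast\Og_X/\Og_C$ has finite support. Hence $\nu^\ast$ is smooth, and it is surjective because its target is connected.

(ii) Denote the base changes of $\mathscr{I}\subseteq\Og_C\subseteq\nu_\ast\Og_X$ to $\Lambda$ by $\mathscr{I}\subseteq\Og\subseteq\Og'$. For $b\in(B\otimes_\kappa\Lambda)^\times$, let $\mathscr{L}_b\subseteq\Og'$ be the pre-image of $b\cdot(\Og/\mathscr{I})$. The stalks of $\Og'$ are semilocal rings, so $b$ lifts locally to a unit $\beta$ of $\Og'$. Since $\beta\mathscr{I}=\mathscr{I}$, we have locally $\mathscr{L}_b=\beta\Og$. Thus $\mathscr{L}_b$ is a line bundle whose formation is multiplicative in $b$ and compatible with change of $\Lambda$. This defines $\delta$, which lands in $\Pic^0_{C/\kappa}$ because $\units{B}$ is connected. Moreover, $\mathscr{L}_b\otimes_{\Og}\Og'=\Og'$, and $\mathscr{L}_b/\mathscr{I}\mathscr{L}_b$ is free with basis $b$. So both pull-backs of $\mathscr{L}_b$ are trivial.

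Conversely, suppose that both pull-backs of $\mathscr{L}$ are trivial. A trivialisation on $X_\Lambda$ embeds $\mathscr{L}$ into $\mathscr{L}\otimes_{\Og}\Og'\cong\Og'$ as an $\Og$-submodule locally generated by a unit of $\Og'$. In particular, $\mathscr{I}\mathscr{L}=\mathscr{I}$. By assumption, $\mathscr{L}/\mathscr{I}\subseteq\Og'/\mathscr{I}$ has a global generator $b$. This is a unit, and $\mathscr{L}=\mathscr{L}_b$.
\end{proof}

If $\Lambda$ is a field, then $A\otimes_\kappa\Lambda$ is Artinian, so triviality on its spectrum is automatic.

\section{N\'eron models of Jacobians}
In this section, $C$ is a geometrically reduced proper curve over $K$, and $\nu\colon X\to C$ is its normalisation. Thus $X$ is regular and geometrically reduced. Put
$$G:=\Pic^0_{C/K},\qquad J:=\Pic^0_{X/K},$$
and let $\delta\colon\units{B}\to G$ be the homomorphism from Lemma \ref{patch}.

\begin{proposition}\label{key}
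For almost all $s$, the map $\Phi_s(\units{B})\to\Phi_s(G)$ induced by $\delta$ is surjective.
\end{proposition}

\begin{proof}
\emph{Step 1: Rational points.} Since $X$ is generically smooth, there is a finite separable extension $K'$ of $K$ such that every connected component of $X_{K'}$ has a $K'$-point. The curve $X_{K'}$ is still regular. The normalisation of $S$ in $K'$ is an excellent Dedekind scheme which is \'etale over a dense open subset of $S$, so passing to it leaves almost all $R_s$ unchanged. We may therefore assume that $K'=K$. Then (P2) applies to $X$ and to $C$. The components of $X$ remain connected and regular over $K^{\sep}$, so they are geometrically integral.

\emph{Step 2: We have $J(K_s)=J(R_s)$ for almost all $s$.} As $J$ is the product of the Jacobians of the components of $X$, we may assume in this step that $X$ is geometrically integral. Spread $X$ out to a flat projective family $\mathscr{X}\to U$ of geometrically integral curves over a dense open $U\subseteq S$. The non-regular locus of $\mathscr{X}$ is closed because $S$ is excellent, and it misses the generic fibre. Removing its image from $U$, we may assume that $\mathscr{X}$ is regular. For $s\in U$, the scheme $\mathscr{X}_{R_s}$ is then regular too, since $R_s$ is ind-\'etale over $\Og_{S,s}$.

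By (P2), a point of $J(K_s)$ is the class of a divisor of degree zero on $X_{K_s}$. The closure of this divisor in the regular scheme $\mathscr{X}_{R_s}$ is a Cartier divisor. The associated line bundle has degree zero on both fibres, as the degree is constant in flat families. By (P3), it defines a point of $\Pic^0_{\mathscr{X}/U}(R_s)=J(R_s)$ extending the given one.

\emph{Step 3: Lifting.} By Lemma \ref{patch}(i), $\nu^\ast\colon G\to J$ spreads out to a smooth surjective homomorphism. By Hensel's lemma and Step 2, the map
$$G(R_s)\to J(R_s)=J(K_s)$$
is therefore surjective for almost all $s$. So every element of $G(K_s)$ is congruent modulo $G(R_s)$ to an element $g$ with $\nu^\ast g=0$. By (P2), $g$ is the class of a line bundle on $C_{K_s}$ which becomes trivial on $X_{K_s}$. By Lemma \ref{patch}(ii), we have $g\in\delta(\units{B}(K_s))$.
\end{proof}

Both conjectures now follow.

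\begin{theorem}[Theorem \ref{introII}]\label{thmII}
If every unirational closed subgroup of $G$ is trivial, then $G$ has a N\'eron model over $S$.
\end{theorem}

\begin{proof}
Every homomorphism from a unirational group to $G$ vanishes, since its image is unirational. In particular $\delta=0$, so $\Phi_s(G)=0$ for almost all $s$ by Proposition \ref{key}.

By Theorem \ref{local} and Proposition \ref{criterion}(ii), it remains to check that no $G_{K_s}$ contains $M=\Ga$ or $M=\Gm$. An embedding of $M$ would be defined over a finite separable extension $F$ of $K$. The sum of its Galois conjugates would then descend to a non-zero homomorphism $\Res_{F/K}M\to G$. This is impossible, because $\Res_{F/K}M$ is open in an affine space.
\end{proof}

\begin{theorem}[Theorem \ref{introI}]\label{thmI}
If $G$ does not contain $\Ga$, then $G$ has a N\'eron lft-model over $S$.
\end{theorem}

\begin{proof}
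Let $\nil$ be the nilradical of $B$, and put $L:=B/\nil$. The map $\units{B}\to\units{L}$ is surjective on points with values in any $K$-algebra. Its kernel $1+\nil$ is filtered by the subgroups $1+\nil^i$, whose successive quotients are vector groups. Every homomorphism $\Ga\to G$ vanishes, so $\delta$ kills $1+\nil$ and factors through $\units{L}$. By Proposition \ref{key}, $\Phi_s(G)$ is a quotient of $\Phi_s(\units{L})$ for almost all $s$.

Let $S'$ be the normalisation of $S$ in $L$. As $S$ is excellent and $L$ is a product of fields, $S'$ is regular, and finite and flat over $S$. We may thus compute $\Phi_s(\units{L})$ using the model $\Res_{S'/S}\Gm$. Write $S'\times_S\Spec R_s=\Spec R'$. The ring $R'$ is regular, being ind-\'etale over $S'$, and it is finite and flat over the Henselian ring $R_s$. Hence it is a product of finitely many, say $r$, discrete valuation rings, and
$$\Phi_s(\units{L})=(R'\otimes_{R_s}K_s)^\times/R'^\times\cong\Z^r.$$
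So $\Phi_s(G)$ is finitely generated for almost all $s$. We conclude by Theorem \ref{local}(i) and Proposition \ref{criterion}(i).
\end{proof}

\noindent\textbf{Remark.} Geometric reducedness is used only in Step 1 of the proof of Proposition \ref{key}. There it makes the components of $X$ geometrically integral, and provides the rational points which ensure that all $K_s$-points of $G$ and $J$ come from line bundles.

\section{The structure of Jacobians over arbitrary fields}\label{structure}
Lemma \ref{patch} also yields the structure theorem of \cite{Ov}, Section 2.6. Let $C$ be a geometrically reduced proper curve over any field $\kappa$, with normalisation $\nu\colon X\to C$. Let $\mathscr{I}$ be the conductor, let $A\subseteq B$ be as before, and let $\nil$ be the nilradical of $B$. By Traverso's construction \cite{Tr}, the seminormalisation $\varsigma\colon C^{\sn}\to C$ is the curve between $X$ and $C$ whose structure sheaf is the pre-image of $A+\nil$ in $\nu_\ast\Og_X$. The maps
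$$\Pic^0_{C/\kappa}\to\Pic^0_{C^{\sn}/\kappa}\to\Pic^0_{X/\kappa}$$
are smooth and surjective by Lemma \ref{patch}(i).

\begin{theorem}[Overkamp]
The largest unirational subgroup of $\Pic^0_{C/\kappa}$ is $\ker\nu^\ast$, and its largest split unipotent subgroup is $\ker\varsigma^\ast$. Moreover, $C$ is seminormal if and only if $\Pic^0_{C/\kappa}$ does not contain $\Ga$.
\end{theorem}

\begin{proof}
\emph{Step 1: The two kernels.} The group scheme $\ker\nu^\ast$ is smooth. By (P2) and Lemma \ref{patch}(ii), its $\kappa^{\sep}$-points are the images of those of $\units{B}$. Hence $\ker\nu^\ast=\delta(\units{B})$ is connected and unirational. The same argument, applied to $\varsigma$ and $\mathscr{I}$, shows that $\ker\varsigma^\ast$ is the image of the unit group of $A+\nil$. This unit group is generated by $\units{A}$ and $1+\nil$, and $\mathscr{L}_b=\Og$ for $b\in\units{A}$. So $\ker\varsigma^\ast$ is a quotient of $1+\nil$, and is split unipotent.

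\emph{Step 2: Maximality.} It suffices to prove the following assertions after base change to $\kappa^{\sep}$, which preserves regularity and reducedness.

(a) \emph{Every morphism from a non-empty affine open $V\subseteq\A^n$ to $\Pic^0_X$ is constant.} By (P2), such a morphism is given by a line bundle on $X\times V$. As $X$ is regular, the maps $\Pic X\to\Pic(X\times\A^n)\to\Pic(X\times V)$ are surjective, and (a) follows. (This is a variant of the argument in \cite{Ov}.)

(b) \emph{Every homomorphism $\Ga\to\Pic^0_{C^{\sn}}$ vanishes.} Such a homomorphism is given by a line bundle $\mathscr{L}$ on $C^{\sn}\times\A^1$, which becomes trivial on $X\times\A^1$ by (a) and (P2). Apply Lemma \ref{patch}(ii) to $X\to C^{\sn}$ and the radical of $\mathscr{I}$ in $\nu_\ast\Og_X$. The two finite algebras are now $A_{\red}\subseteq B_{\red}$, which are products of fields. Since $\Pic A_{\red}[t]=0$, we get $\mathscr{L}\cong\mathscr{L}_b$ for some $b\in B_{\red}[t]^\times=B_{\red}^\times$. So the homomorphism is constant, and hence zero.

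\emph{Step 3: Seminormality.} The map $\varsigma$ is a universal homeomorphism of geometrically reduced proper curves, so $h^0(\Og_C)=h^0(\Og_{C^{\sn}})$. Therefore
$$\dim\ker\varsigma^\ast=h^1(\Og_C)-h^1(\Og_{C^{\sn}})=\dim_\kappa(A+\nil)/A.$$
Thus $C=C^{\sn}$ if and only if the largest split unipotent subgroup of $\Pic^0_{C/\kappa}$ is trivial, which is the last claim.
\end{proof}

\end{document}
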